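\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\heading}[1]{\medskip\begin{center}#1\end{center}\nopagebreak}

\begin{document}

\hfill\textsc{Claude. Autonomous unpublished manuscript}

\begin{center}
{\large\bf A Short Derivation of the Covariance Asymptotics\\ of the Airy$_2$ Process}
\end{center}

\begin{abstract}
We give a short proof of the theorem of Shinault and Tracy on the large-$t$ expansion of $\bP(\cA_2(0)\le s_1,\cA_2(t)\le s_2)$ and of the Airy$_2$ covariance. Cauchy's determinant puts the whole dependence on $t$ into one explicit exponential. One integration by parts then reduces each coefficient to the Tracy--Widom GUE density and its derivatives. No resolvents are used, and the computation through tenth order is done by hand. The argument works at every order, so it also proves the conjecture of Shinault and Tracy that all coefficients of the covariance are polynomials in the Tracy--Widom moments.
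\end{abstract}

\heading{\S1. \textsc{Introduction}}

The \textit{Airy$_2$ process} $\cA_2(t)$ of Pr\"ahofer and Spohn \cite{PS} governs the height fluctuations of curved interfaces in the KPZ class \cite{PS,Jo}. It is stationary, and its law at the two times $t_1=0$ and $t_2=t>0$ is the Fredholm determinant
\begin{equation}\label{fred}
P(t):=\bP\big(\cA_2(0)\le s_1,\ \cA_2(t)\le s_2\big)=\det(I-\chi K_2\chi).
\end{equation}
Here $\chi$ restricts the $i$th component of $L^2(\{1,2\}\times\bR)$ to $(s_i,\infty)$, and $K_2$ has entries
\[
K_{ij}(x,y)=\begin{cases}
\phantom{-}\int_0^\infty e^{-\lambda(t_i-t_j)}\Ai(x+\lambda)\Ai(y+\lambda)\,d\lambda,& i\ge j,\\[.5ex]
-\int_{-\infty}^0 e^{-\lambda(t_i-t_j)}\Ai(x+\lambda)\Ai(y+\lambda)\,d\lambda,& i<j.
\end{cases}
\]
The law at one time is the Tracy--Widom GUE distribution $F=F_2$, the Fredholm determinant of $K_{11}$ on $(s,\infty)$. We write $f=F'$ and $\mu_n=\int_\bR s^nf(s)\,ds$, and we take two facts about $F$ from the literature.
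\begin{enumerate}
\item The Painlev\'e II equation $q''=sq+2q^3$ has a unique solution with $q(s)\sim\Ai(s)$ as $s\to+\infty$. It is smooth on $\bR$, and $q(s)\sim\sqrt{-s/2}$ as $s\to-\infty$ \cite{HM}.
\item $F(s)=\exp\big(-\int_s^\infty(x-s)q(x)^2\,dx\big)$ \cite{TW}.
\end{enumerate}

The large-$t$ expansion of $P(t)$ was found through order $t^{-4}$ by Adler and van Moerbeke \cite{AvM}, from a partial differential equation, and by Widom \cite{Wi}, from \eqref{fred}. Shinault and Tracy \cite{ST} carried Widom's method further. They expressed every coefficient through $q$, $q'$ and their integrals. Through order $t^{-10}$ they expressed the coefficients through $f$ and its derivatives, and those of the covariance through the $\mu_n$. We prove these results in the following stronger form. Put $\ph_{ij}=f^{(i)}(s_1)f^{(j)}(s_2)$.

\medskip\noindent\textbf{Theorem.} \textit{Let $N\ge0$ and let $t\to\infty$.}

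\smallskip\noindent(a) \textit{Uniformly for $s_1,s_2$ bounded below,}
\[
P(t)=\sum_{n=0}^N\frac{c_n(s_1,s_2)}{t^n}+\cO(t^{-N-1}),
\]
\textit{where $c_0=F(s_1)F(s_2)$ and $c_n=0$ for odd $n$. For $n\ge1$, $c_{2n}$ is a finite linear combination of the $\ph_{ij}$ with coefficients in $\mathbb{Q}[s_1,s_2]$. It is also $F(s_1)F(s_2)$ times a polynomial in $s_1,s_2$ and the values of $q,q'$ at these two points. The first cases are \eqref{c2}--\eqref{c6} and \eqref{c8}.}

\smallskip\noindent(b) \textit{The covariance satisfies}
\[
\mathrm{cov}\big(\cA_2(0),\cA_2(t)\big)=\sum_{n=1}^N\frac{C_n}{t^n}+\cO(t^{-N-1}),
\]
\textit{where $C_n=0$ for odd $n$, and $C_{2n}$ is a rational polynomial of degree at most two in $\mu_1,\dots,\mu_{n-1}$. In particular,}
\begin{equation}\label{Cs}
\begin{gathered}
C_2=1,\qquad C_4=2\mu_1,\qquad C_6=2\mu_2+\tfrac{10}{3}\mu_1^2,\qquad
C_8=2\mu_3+14\mu_2\mu_1+\tfrac{13}{2},\\
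C_{10}=2\mu_4+24\mu_3\mu_1+\tfrac{126}{5}\mu_2^2+116\mu_1.
\end{gathered}
\end{equation}

That every $C_{2n}$ is a polynomial in $\mu_1,\dots,\mu_{n-1}$ was conjectured in \cite{ST}. We know of no earlier proof.

The proof in \cite{ST} factors out the diagonal part of $K_2$ and expands what remains in inner products involving the resolvent of the Airy kernel. A table of twenty-five identities and three further quadratic identities, checked individually by means of Painlev\'e II, then convert these inner products into derivatives of $F$. The table has since been used for finite-size corrections \cite{Bo,LMZ}. In our proof a single linear recursion replaces all of these identities. Painlev\'e II is needed only to restate the answer in terms of $q$ and to bound the tails of $f^{(j)}$.

The tools are not new. Series of contour integrals of Cauchy determinants for the Airy$_2$ process appear in the work of Liu \cite{Li} and of Liu and Ortiz \cite{LO}, and our series for $F$ is their one-point case. Writing a product of cross ratios as an exponential of power sums is a standard step in the boson--fermion correspondence. Our recursion is the loop equation, or Virasoro constraint, of a supermatrix model; see \cite{AM,DE} for such models. Virasoro constraints for coupled Gaussian matrices also underlie \cite{AvM}. Our contribution is to observe that, for the cubic weight of the Airy function, the loop equations determine all the coefficients from $F$ alone.

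In \S2 we expand \eqref{fred} and bound the remainder. Part (a) is proved in \S3 and part (b) in \S4. The Appendix contains the eight evaluations needed through tenth order and the formula for $c_8$.

\heading{\S2. \textsc{Asymptotics for} $\det(I-\chi K_2\chi)$}

Fix $0<\delta\le1$ and let $t\ge4$. Variables named $z$ run upward along $\mathrm{Re}\,z=-\delta$, and variables named $w$ run upward along $\mathrm{Re}\,w=\delta$. We have
\[
\Ai(x)=\frac1{2\pi\ri}\int e^{xz-z^3/3}\,dz=\frac1{2\pi\ri}\int e^{-xw+w^3/3}\,dw,
\]
and at height $\eta$ both integrands have modulus $e^{\delta^3/3-\delta x-\delta\eta^2}$. Since $t>2\delta$, the $\lambda$-integral in $K_{ij}$ may be done first in all four cases, which gives
\begin{equation}\label{kernel}
K_{ij}(x,y)=\frac1{(2\pi\ri)^2}\iint\frac{e^{xz-z^3/3-yw+w^3/3}}{w-z+t_i-t_j}\,dz\,dw.
\end{equation}

For $k$ pairs of variables $z_1,w_1,\dots,z_k,w_k$ put
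\[
p_j=\sum_{a=1}^k(z_a^j-w_a^j),\qquad V_s=sp_1-\tfrac13p_3,\qquad
\Delta=\det\Big[\frac1{w_b-z_a}\Big]_{a,b=1}^k .
\]
Note that $p_0=0$. We write $\int_k$ for integration over all $2k$ variables, divided by $(2\pi\ri)^{2k}$. A second family of $\ell$ pairs, and the quantities built from it, will carry a tilde.

\medskip\noindent\textit{The series.}
Consider the term of the Fredholm series \eqref{fred} with $k$ points at time $0$ and $\ell$ points at time $t$. Insert \eqref{kernel}, giving each row its own $z$ and each column its own $w$. A point $x$ with threshold $s$ then enters only through $\int_s^\infty e^{x(z-w)}dx=e^{s(z-w)}/(w-z)$. All the integrals converge absolutely, and the term equals
\[
\frac{(-1)^{k+\ell}}{k!\,\ell!}\int_k\int_\ell
\frac{D\,e^{V_{s_1}+\tilde V_{s_2}}}{\prod_a(w_a-z_a)\prod_b(\tilde w_b-\tilde z_b)},
\qquad
D=\det\begin{bmatrix}\frac1{w_b-z_a}&\frac1{\tilde w_b-z_a-t}\\[1ex]
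\frac1{w_b-\tilde z_a+t}&\frac1{\tilde w_b-\tilde z_a}\end{bmatrix}.
\]
Because $D$ is antisymmetric in the $w$'s, we may replace $\prod_a(w_a-z_a)^{-1}$ by its antisymmetrization $\Delta/k!$. The same holds for the second family. Hence
\begin{equation}\label{series}
P(t)=\sum_{k,\ell\ge0}\frac{(-1)^{k+\ell}}{(k!\,\ell!)^2}\int_k\int_\ell D\,\Delta\tilde\Delta\,e^{V_{s_1}+\tilde V_{s_2}}.
\end{equation}
For a polynomial $g$ in $p_1,p_2,\dots$ define
\begin{equation}\label{bracket}
\av{g}=\av{g}_s=\sum_{k\ge0}\frac{(-1)^k}{(k!)^2}\int_k g\,\Delta^2e^{V_s}.
\end{equation}
The terms of \eqref{series} with $\ell=0$ make up the Fredholm series of $F(s_1)$, so
\[
\av{1}_s=F(s).
\]
For polynomials in both families we set $\av{g\tilde g}=\av{g}_{s_1}\av{\tilde g}_{s_2}$ and extend linearly.

\medskip\noindent\textit{The dependence on $t$.}
Cauchy's formula reads
\begin{equation}\label{cauchy}
\Delta=\frac{\prod_{a<b}(z_a-z_b)(w_b-w_a)}{\prod_{a,b}(w_b-z_a)}.
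\end{equation}
Now $D$ is itself a Cauchy determinant, in the variables $(z,\tilde z-t)$ and $(w,\tilde w-t)$. Therefore $D=\Delta\tilde\Delta R$, where
\[
R=\prod_{a=1}^k\prod_{b=1}^\ell
\frac{(t+z_a-\tilde z_b)(t+w_a-\tilde w_b)}{(t+z_a-\tilde w_b)(t+w_a-\tilde z_b)}.
\]
Put $h=1/t$, and expand each $\log(1+h(\zeta-\tilde\zeta))$ by the logarithmic series and the binomial theorem. For small $h$ we get
\begin{equation}\label{R}
R=\exp\Big(\sum_{i,j\ge1}(-1)^{i-1}\gamma_{ij}\,p_i\tilde p_j\,h^{i+j}\Big)=:\sum_{n\ge0}R_nh^n,
\qquad \gamma_{ij}=\frac{(i+j-1)!}{i!\,j!}.
\end{equation}
Each $R_n$ is a polynomial in the $p_i$ and $\tilde p_j$ that does not depend on $k$ or $\ell$. The coefficient of $h^n$ in \eqref{series}, taken term by term, is thus
\[
c_n:=\av{R_n}.
\]

\medskip\noindent\textit{The remainder.}
It remains to check that \eqref{bracket} converges and that this expansion is asymptotic. Throughout, $A_N$ denotes a constant that depends only on $N$ and may change from line to line.

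Let $\rho$ be $2$ plus the largest of the numbers $|\mathrm{Im}\,\zeta|$, where $\zeta$ runs over the variables present. Then $|\zeta|\le\rho$, and $\rho^N\le A_N\delta^{-N/2}\prod_\zeta e^{\delta(\mathrm{Im}\,\zeta)^2/2}$. Since
$\frac1{2\pi}\int_\bR e^{\delta^3/3-\delta\eta^2/2}d\eta\le\delta^{-1/2}$, integration against arc length gives
\begin{equation}\label{gauss}
\int_k\int_\ell\rho^N\big|e^{V_{s_1}+\tilde V_{s_2}}\big|
\le A_N\,\delta^{-N/2}\,\delta^{-k-\ell}\,e^{-2\delta(ks_1+\ell s_2)}.
\end{equation}
Hadamard's inequality gives $|\Delta|\le k^{k/2}\delta^{-k}$. Together with $|p_j|\le2k\rho^j$ and $k^k\le e^kk!$, these bounds show that \eqref{bracket} converges absolutely, locally uniformly in $s$.

Next regard $D$ as a function of $h\in[0,\frac14]$. The entries that depend on $h$ have the form $h/(hu\pm1)$, where $|u|\le2\rho$ and $|hu\pm1|\ge\frac12$. For $j\ge1$ the $j$th derivative of such an entry has modulus $j!\,|u|^{j-1}|hu\pm1|^{-j-1}$. So for every $j\ge0$, the $j$th derivative of every entry is at most $j!\,(4\rho)^j/\delta$ in modulus. Let $d=k+\ell$. Differentiating row by row writes $D^{(n)}/n!$ as a sum of at most $2^{n+d}$ determinants, and Hadamard's inequality gives
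\[
|D^{(n)}(h)|/n!\le 2^{n+d}\,(4\rho)^n\,d^{d/2}\,\delta^{-d}.
\]
We use this with $n=N+1$ in Taylor's formula, together with \eqref{gauss} and
\[
d^{d/2}k^{k/2}\ell^{\ell/2}\le d^d\le e^dd!\le(2e)^dk!\,\ell!.
\]
It follows that the $(k,\ell)$ term of \eqref{series} differs from its Taylor polynomial of degree $N$ by at most
\[
A_N\,h^{N+1}\delta^{-(N+1)/2}\,\frac{X_1^kX_2^\ell}{k!\,\ell!},
\qquad X_i=4e\,\delta^{-3}e^{-2\delta s_i}.
\]
Terms with $k\ell=0$ do not depend on $h$, and the sum of $X_1^kX_2^\ell/(k!\,\ell!)$ over $k,\ell\ge1$ is at most $X_1X_2e^{X_1+X_2}$. Given $M\ge1$, take $\delta=1/M$. For $s_i\ge-M$ we have $X_i\le81M^3$, and so
\begin{equation}\label{remainder}
\Big|P(t)-\sum_{n=0}^N\frac{c_n}{t^n}\Big|\le\frac{A_N}{t^{N+1}}\,e^{200M^3}e^{-2(s_1+s_2)/M}
\qquad(s_1,s_2\ge-M,\ t\ge4).
\end{equation}
Asymptotic coefficients are unique, so the $c_n$ do not depend on $\delta$. This proves the existence of the expansion in (a), with $c_0=F(s_1)F(s_2)$.

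\heading{\S3. \textsc{The Two-Point Distribution}}

The brackets are determined by $\av1=F$ and the following rules, in which $g$ is any monomial in $p_1,p_2,\dots$.
\begin{enumerate}
\item $\av{p_1g}=\dfrac{d}{ds}\av{g}$.
\item $\av{g}=0$ if $g$ has an odd number of factors with even index.
\item For $r\ge0$, with $i,j\ge0$ in the first sum and $p_0=0$,
\begin{equation}\label{loop}
\av{p_{r+2}\,g}=s\av{p_rg}+\sum_{i+j=r-1}\av{p_ip_jg}+\sum_{j\ge1}j\,\Big\langle p_{j+r-1}\frac{\partial g}{\partial p_j}\Big\rangle.
\end{equation}
\end{enumerate}

\textit{Proof of Rule 1.} We have $\partial_sV_s=p_1$, and the differentiated series converges locally uniformly. \hfill$\square$

\smallskip
\textit{Proof of Rule 2.} The substitution $(z_a,w_a)\mapsto(-w_a,-z_a)$ preserves $\int_k$ and $\Delta$. It multiplies $p_j$ by $(-1)^{j-1}$, so it also preserves $V_s$, and it changes the sign of $g$. \hfill$\square$

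\smallskip
\textit{Proof of Rule 3.} List the variables as $\zeta_1,\dots,\zeta_{2k}$, with $\eps_a=1$ for a $z$ and $\eps_a=-1$ for a $w$. Then $p_j=\sum_a\eps_a\zeta_a^j$, and \eqref{cauchy} gives
\[
\Delta^2=\prod_{a<b}(\zeta_a-\zeta_b)^{2\eps_a\eps_b}.
\]
This function has no poles on the contours, and $e^{V_s}$ has Gaussian decay there. Hence
\[
\int_k\ \sum_a\frac{\partial}{\partial\zeta_a}\big(\zeta_a^r\,\Delta^2\,e^{V_s}g\big)=0.
\]
The derivatives that fall on $\zeta_a^r\Delta^2$ produce the factor
\[
\sum_ar\zeta_a^{r-1}+\sum_{a\ne b}\eps_a\eps_b\frac{\zeta_a^r-\zeta_b^r}{\zeta_a-\zeta_b}
=\sum_{a,b}\eps_a\eps_b\sum_{i+j=r-1}\zeta_a^i\zeta_b^j=\sum_{i+j=r-1}p_ip_j.
\]
The operator $\sum_a\zeta_a^r\,\partial/\partial\zeta_a$ sends $p_j$ to $jp_{j+r-1}$. So the derivatives that fall on $e^{V_s}$ produce the factor $sp_r-p_{r+2}$, and those that fall on $g$ produce the last sum in \eqref{loop}. None of these expressions depends on $k$, and summing over $k$ gives \eqref{loop}. \hfill$\square$

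\medskip
Define the \textit{weight} of $g=p_{j_1}\cdots p_{j_m}$ by $|g|=j_1+\dots+j_m$. We claim that for every monomial $g\ne1$,
\begin{equation}\label{linear}
\av{g}\ \text{ is an integer linear combination of the }\ s^if^{(j)}(s)\ \text{ with }\ 2i+j<|g|.
\end{equation}
This follows by induction on $|g|$, starting from $\av{p_1}=f$. If $g\ne p_1$ has a factor $p_1$, use Rule 1. Otherwise $g$ has a factor $p_{r+2}$ with $r\ge0$. Then \eqref{loop} expresses $\av g$ through $s$ times a bracket of weight $|g|-2$ and brackets of weight $|g|-3$. Each monomial that occurs either contains $p_0$ and vanishes, or has positive weight. This proves \eqref{linear}.

Every monomial in $R_n$ has the form $p_{i_1}\tilde p_{j_1}\cdots p_{i_m}\tilde p_{j_m}$, with indices summing to $n$. By Rule 2 its bracket vanishes unless the number of even $i$'s and the number of even $j$'s are both even. In that case the signs $(-1)^{i-1}$ in \eqref{R} multiply to $1$. The number of odd indices is then even as well, so $n$ is even. Thus $c_n=0$ for odd $n$, and, as formal series,
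\begin{equation}\label{master}
\boxed{\ \sum_{n\ge0}\frac{c_n}{t^n}=\Big\langle\exp\sum_{i,j\ge1}\frac{(i+j-1)!}{i!\,j!}\,\frac{p_i\tilde p_j}{t^{i+j}}\Big\rangle.\ }
\end{equation}
By \eqref{linear}, each $c_{2n}$ with $n\ge1$ is a linear combination of the $\ph_{ij}$ over $\mathbb{Q}[s_1,s_2]$.

To pass to $q$, note that
\[
\frac{f}{F}=\int_s^\infty q(x)^2\,dx=(q')^2-sq^2-q^4.
\]
Indeed, the last two expressions have derivative $-q^2$ and vanish at $+\infty$. Differentiating repeatedly and using $q''=sq+2q^3$, we find that
\begin{equation}\label{qform}
f^{(j)}/F\ \text{ is a polynomial in $s,q,q'$ that vanishes when $q=q'=0$.}
\end{equation}
This proves the general assertions of (a).

For the explicit coefficients we need $\gamma_{ij}=\gamma_{ji}$, $\gamma_{i1}=1$ and
\[
\gamma_{22}=\tfrac32,\quad\gamma_{32}=2,\quad\gamma_{42}=\tfrac52,\quad\gamma_{33}=\tfrac{10}3,\quad
\gamma_{53}=7,\quad\gamma_{73}=12,\quad\gamma_{55}=\tfrac{126}5.
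\]
Write $(\alpha,\beta)=\av{\alpha}_{s_1}\av{\beta}_{s_2}$ and $\{\alpha,\beta\}=(\alpha,\beta)+(\beta,\alpha)$. The terms of \eqref{master} that survive Rule 2 are
\begin{align*}
c_2&=(p_1,p_1),\qquad c_4=\{p_3,p_1\}+\tfrac12(p_1^2,p_1^2),\\
c_6&=\{p_5,p_1\}+\tfrac{10}3(p_3,p_3)+\{p_3p_1+\tfrac12p_2^2,\,p_1^2\}+\tfrac16(p_1^3,p_1^3).
\end{align*}
Rule 3 gives $\av{p_3}=sf$, $\av{p_2^2}=2f$ and $\av{p_5}=s^2f+f'$. With Rule 1 we obtain
\begin{align}
c_2&=\ph_{00},\label{c2}\\
c_4&=(s_1+s_2)\ph_{00}+\tfrac12\ph_{11},\label{c4}\\
c_6&=\big(s_1^2+\tfrac{10}3s_1s_2+s_2^2\big)\ph_{00}+3(\ph_{10}+\ph_{01})+(s_1+s_2)\ph_{11}+\tfrac16\ph_{22}.\label{c6}
\end{align}
The coefficient $c_8$ is computed in the same way in the Appendix.

\heading{\S4. \textsc{The Covariance}}

Hoeffding's identity for square integrable random variables (see \cite{Le}) gives
\[
\mathrm{cov}\big(\cA_2(0),\cA_2(t)\big)=\iint_{\bR^2}\big(P(t)-c_0\big)\,ds_1\,ds_2.
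\]
We first show that the expansion may be integrated term by term, so that $C_n=\iint c_n$.

Let $\theta(s)=e^{-|s|^3/25}$ for $s\le0$ and $\theta(s)=e^{-s}$ for $s\ge0$. By the two facts quoted in \S1, as $s\to-\infty$ we have $\log F(s)\sim-|s|^3/12$, while $q$ and $q'$ grow at most polynomially. As $s\to+\infty$, the functions $1-F$, $q$ and $q'$ decay faster than any exponential. (For $q'$, integrate the differential equation.) In view of \eqref{qform}, each $s^if^{(j)}$ is therefore $\cO(\theta)$, and so is $\sqrt{F(1-F)}$. Hence $c_n=\cO(\theta(s_1)\theta(s_2))$ for $n\ge1$. The same bound holds for $P(t)-c_0$, uniformly in $t$, by the Cauchy--Schwarz inequality for the covariance of two indicators.

Use these bounds outside the quadrant $s_1,s_2\ge-M$, and use \eqref{remainder} inside it. For every $L\ge0$, $M\ge1$ and $t\ge4$ we get
\[
\iint_{\bR^2}\Big|P(t)-\sum_{n=0}^L\frac{c_n}{t^n}\Big|\,ds_1\,ds_2
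\le A_L\Big(e^{-M^3/25}+\frac{M^2e^{200M^3}}{t^{L+1}}\Big).
\]
Given $N$, choose $M^3=25(N+1)\log t$ and $L=5001(N+1)$. The right side is then $\cO(t^{-N-1})$, and so are the integrals of the terms $c_n/t^n$ with $N<n\le L$. This proves the expansion in (b), with $C_n=\iint c_n$.

Write $J(g)=\int_\bR\av{g}_s\,ds$ for a monomial $g\ne1$. Integration by parts shows that $\int s^if^{(j)}\,ds$ equals $(-1)^j\frac{i!}{(i-j)!}\mu_{i-j}$ if $j\le i$, and zero otherwise. By \eqref{master}, $C_{2n}$ is a rational combination of products $J(\alpha)J(\beta)$ with $|\alpha|,|\beta|\le2n-1$. By \eqref{linear}, only exponents $i\le n-1$ occur in these. So $C_{2n}$ is a rational polynomial of degree at most two in $\mu_1,\dots,\mu_{n-1}$.

Most terms contribute nothing, because Rule 1 gives $J(p_1g)=0$ for every monomial $g\ne1$. The only terms of \eqref{master} that can contribute are the single factors $p_i\tilde p_j$ with $i,j$ odd, and the products in which every index is at least $2$. Through order $t^{-10}$, the products of this kind that survive Rule 2 are
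\[
\tfrac12\gamma_{22}^2\,p_2^2\tilde p_2^2=\tfrac98\,p_2^2\tilde p_2^2
\qquad\text{and}\qquad
\big(\gamma_{42}\gamma_{22}\,p_4p_2+\tfrac12\gamma_{32}^2\,p_3^2\big)\tilde p_2^2
=\big(\tfrac{15}4p_4p_2+2p_3^2\big)\tilde p_2^2,
\]
of orders $8$ and $10$, together with the mirror image of the second. Taking the values of $J$ from the Appendix, we find $C_2=J(p_1)^2=1$ and
\begin{align*}
C_4&=2J(p_3)=2\mu_1,\\
C_6&=2J(p_5)+\tfrac{10}3J(p_3)^2=2\mu_2+\tfrac{10}3\mu_1^2,\\
C_8&=2J(p_7)+14J(p_5)J(p_3)+\tfrac98J(p_2^2)^2=2(\mu_3+1)+14\mu_2\mu_1+\tfrac92,\\
C_{10}&=2J(p_9)+24J(p_7)J(p_3)+\tfrac{126}5J(p_5)^2+2\big(\tfrac{15}4J(p_4p_2)+2J(p_3^2)\big)J(p_2^2)\\
&=2(\mu_4+8\mu_1)+24(\mu_3+1)\mu_1+\tfrac{126}5\mu_2^2+76\mu_1.
\end{align*}
These are the values \eqref{Cs}, and (b) is proved.

\heading{\textsc{Appendix: Identities}}

Each row below after the first is one application of \eqref{loop}, with the indicated $r$. It is evaluated from the earlier rows and Rule 1.
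\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|l|l|l|}
\hline
g&r&\text{right side of \eqref{loop}}&\av{g}&J(g)\\ \hline
p_1&&&f&1\\
p_3&1&s\av{p_1}&sf&\mu_1\\
p_2^2&0&2\av{p_1}&2f&2\\
p_5&3&s\av{p_3}+\av{p_1^2}&s^2f+f'&\mu_2\\
p_4p_2&0&4\av{p_3}&4sf&4\mu_1\\
p_3^2&1&s\av{p_1p_3}+3\av{p_3}&4sf+s^2f'&2\mu_1\\
p_7&5&s\av{p_5}+\av{2p_1p_3+p_2^2}&(s^3+4)f+3sf'&\mu_3+1\\
p_9&7&s\av{p_7}+\av{2p_1p_5+2p_2p_4+p_3^2}&(s^4+20s)f+6s^2f'+2f''&\mu_4+8\mu_1\\ \hline
\end{array}
\]

At order $t^{-8}$, the surviving terms of \eqref{master} are the five expressions
\begin{align*}
(p_7,p_1)&=(s_1^3+4)\ph_{00}+3s_1\ph_{10},\\
7(p_5,p_3)&=7s_1^2s_2\ph_{00}+7s_2\ph_{10},\\
(p_5p_1+p_4p_2+\tfrac12p_3^2,\,p_1^2)&=8s_1\ph_{01}+\tfrac32s_1^2\ph_{11}+\ph_{21},\\
2(p_3p_1,p_2^2)&=4\ph_{00}+4s_1\ph_{10},\\
\tfrac12(p_3p_1^2+p_2^2p_1,\,p_1^3)&=2\ph_{12}+\tfrac12s_1\ph_{22},
\end{align*}
their five mirror images under $s_1\leftrightarrow s_2$, and the three symmetric terms
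\begin{gather*}
(\gamma_{33}+1)(p_3p_1,p_3p_1)=\tfrac{13}3(\ph_{00}+s_1\ph_{10}+s_2\ph_{01}+s_1s_2\ph_{11}),\\
\tfrac98(p_2^2,p_2^2)=\tfrac92\ph_{00},\qquad\tfrac1{24}(p_1^4,p_1^4)=\tfrac1{24}\ph_{33}.
\end{gather*}
Their sum is
\begin{equation}\label{c8}
\begin{aligned}
c_8={}&\big(s_1^3+7s_1^2s_2+7s_1s_2^2+s_2^3+\tfrac{149}6\big)\ph_{00}
+\big(\tfrac{34}3s_1+15s_2\big)\ph_{10}+\big(15s_1+\tfrac{34}3s_2\big)\ph_{01}\\
&+\big(\tfrac32s_1^2+\tfrac{13}3s_1s_2+\tfrac32s_2^2\big)\ph_{11}
+3(\ph_{21}+\ph_{12})+\tfrac12(s_1+s_2)\ph_{22}+\tfrac1{24}\ph_{33}.
\end{aligned}
\end{equation}
Formulas \eqref{c2}--\eqref{c6} and \eqref{c8} agree with those of \cite{ST}.

\end{document}
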